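\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\su}{\mathfrak{su}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\biggl[\genfrac{}{}{0pt}{}{#3}{#4}\,\Big|\,#5\biggr]}

\title{An Euler Operator on a Hyperplane\\ and the $9j$ Symbols of $\su(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the description of the $9j$ symbols of $\su(1,1)$ that Genest and
Vinet drew from the generic superintegrable system on the 3-sphere. The coupled bases are
written as homogeneous polynomials and restricted to a hyperplane. There the lowering operator
is an Euler operator, and its matrix is read off from one identity for Jacobi polynomials in a
single variable. The contiguity relations, difference equations and recurrence relations follow
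by transposing and multiplying matrices. A beta integral gives the vacuum coefficients and a
closed form for the rational functions that multiply them.
\end{abstract}

\section{Introduction}

The aim of this paper is to reduce the main properties of the $9j$ symbols of $\su(1,1)$ to
elementary facts about a single Jacobi polynomial. No Clebsch--Gordan or Racah coefficient, no
hypergeometric summation formula and no algebra of Casimir operators will be needed.

The $9j$ symbols relate two ways of coupling four representations in pairs. Their recursion
relations belong to the classical theory of angular momentum \cite[Chapter~10]{VMK}, and are
traditionally deduced from expansions in $3j$ or $6j$ symbols. More recently, Cramp\'e, Frappat
and Ragoucy \cite{CFR} have obtained recurrence and difference relations for sums of products
of three Racah polynomials from the representations of the rank two Racah algebra. As special
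functions, the $9j$ symbols have been examined by Granovskii and Zhedanov \cite{GZ}, who found a
double integral for them, by Rosengren \cite{R1,R2}, by Van der Jeugt \cite{VdJ}, who wrote them
in terms of polynomials in two variables, and by Hoare and Rahman \cite{HR}, who computed the
vacuum coefficients of $\su(2)$. Their role as connection coefficients for polynomials on the
simplex is treated by Lievens and Van der Jeugt \cite{LV}; see also Iliev and Xu \cite{IX}.

Genest and Vinet \cite{GV} approached these symbols through the Hamiltonian
\begin{equation}\label{H}
H=\sum_{i<j}J_{ij}^2+\sum_{i=1}^4\frac{\alpha_i^2-1/4}{s_i^2},
\qquad J_{ij}^2=-(s_i\partial_{s_j}-s_j\partial_{s_i})^2,\qquad \alpha_i>-1,
\end{equation}
on the unit 3-sphere. At the level $N$, the $9j$ symbols $U_{m,n}(x,y)$ are the overlaps between
two orthonormal eigenbases of $H$. Their paper has no numbered theorem. Its main result is the
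following description, all of which is proved here for arbitrary $\alpha_i>-1$.
\begin{enumerate}\itemsep=0pt
\item[(a)] The $9j$ symbols are given by the double integral \eqref{double}, and the vacuum
coefficients $U_{0,0}$ by the ${}_3F_2$ series \eqref{vacuum}.
\item[(b)] They obey the four contiguity relations \eqref{cont1}--\eqref{cont4}.
\item[(c)] They obey the nine-term difference equations \eqref{diff1}, \eqref{diff2} and
recurrence relations \eqref{rec}.
\item[(d)] One has $U_{m,n}=U_{0,0}R_{m,n}$, where the $R_{m,n}$ are rational functions of
$x,y$ and not a system of orthogonal polynomials.
\end{enumerate}
In (d) one must exclude the zeros of $U_{0,0}$, which do occur for special parameters. Formula
\eqref{poly} below is a version of (d) that holds without exception.

The bases, the lowering operator and the passage to a sphere of radius zero are all taken from
the works just cited. In \cite{GV}, however, the zero radius is used only for (a). The raising
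and lowering operators are then applied to the wavefunctions in three angular variables, in two
separate calculations which fill two appendices. The simplification offered here is to do this
step at radius zero as well. There the wavefunctions have two factors instead of three, and the
lowering operator becomes $N-u\partial_u-v\partial_v$, so that its four matrix elements are given
by one formula. We have not met this argument in the literature. The raising operator then needs
no calculation, and (d), which in \cite{GV} is observed on the first few cases of a recursion,
is obtained for all $m,n$ at once.

The material is arranged as follows.
\begin{itemize}\itemsep=0pt
\item Section~\ref{S2}: Casimir operators, coupled bases, triple integral and symmetries.
\item Section~\ref{S3}: restriction to a hyperplane, proof of (a).
\item Section~\ref{S4}: the Euler operator, proof of (b), the rational functions of (d).
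\item Section~\ref{S5}: proof of (c), comparison with orthogonal polynomials.
\end{itemize}
The formulas for Jacobi polynomials that are used are collected in Appendix~\ref{App}.

\section{The $9j$ problem on the simplex}\label{S2}

In this section the two bases are recalled in polynomial form and the $9j$ symbols are defined.
This material is known \cite{KMT,R2,LV,LP}; the short verifications are included for
completeness. We put $\alpha_{ij}=\alpha_i+\alpha_j$, $|\alpha|=\sum_i\alpha_i$, and
\[
T_N=\{(x,y)\in\mathbb Z^2: x,y\geqslant0,\ x+y\leqslant N\}.
\]

\subsection{The Casimir operators}

Let $t_1,\dots,t_4$ be four variables, $\partial_i=\partial/\partial t_i$ and $|t|=\sum_it_i$.
The operators
\[
K_+^{(i)}=t_i,\qquad K_0^{(i)}=t_i\partial_i+\nu_i,\qquad
K_-^{(i)}=t_i\partial_i^2+2\nu_i\partial_i,\qquad \nu_i=(\alpha_i+1)/2,
\]
realize four representations of the positive discrete series. Denote by $Q^{(ij)}$ the Casimir
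operator $K_0^2-K_0-K_+K_-$ of the sum of two of them, and by $Q$ that of the sum of all four.
Expanding gives $Q=\sum_{i<j}Q^{(ij)}-2\sum_i\nu_i(\nu_i-1)$ and
$Q^{(ij)}=\Omega_{ij}+\alpha_{ij}(\alpha_{ij}+2)/4$, where
\begin{equation}\label{Omega}
\Omega_{ij}=-t_it_j(\partial_i-\partial_j)^2
-\bigl[(\alpha_i+1)t_j-(\alpha_j+1)t_i\bigr](\partial_i-\partial_j).
\end{equation}

To pass to the sphere, set $t_i=s_i^2$ and attach to $f(t)$ the wavefunction
$2^{3/2}f(t)\prod_is_i^{\alpha_i+1/2}$. Then $Q^{(ij)}$ turns into
\[
\frac14\Bigl[J_{ij}^2+(s_i^2+s_j^2)
\Bigl(\frac{\alpha_i^2-1/4}{s_i^2}+\frac{\alpha_j^2-1/4}{s_j^2}\Bigr)-1\Bigr],
\]
and $Q$ into $H/4$. The scalar product on the positive part of the sphere becomes
\[
\langle f,g\rangle=\int f g\,\prod_{i=1}^4t_i^{\alpha_i}\,dt_1\,dt_2\,dt_3,
\]
where the integral runs over the simplex $t_i\geqslant0$, $|t|=1$.

\subsection{The two coupled bases}

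Let $p_k^{(\alpha,\beta)}(s,t)$ be the homogeneous orthonormal Jacobi polynomial \eqref{pdef}.
For $(m,n)$ and $(x,y)$ in $T_N$, define
\begin{align}
\Psi_{m,n}&=p_m^{(\alpha_1,\alpha_2)}(t_1,t_2)\,p_n^{(\alpha_3,\alpha_4)}(t_3,t_4)\,
p_{N-m-n}^{(2m+\alpha_{12}+1,\,2n+\alpha_{34}+1)}(t_1+t_2,t_3+t_4),\label{Psi}\\
\Xi_{x,y}&=p_x^{(\alpha_1,\alpha_3)}(t_1,t_3)\,p_y^{(\alpha_2,\alpha_4)}(t_2,t_4)\,
p_{N-x-y}^{(2x+\alpha_{13}+1,\,2y+\alpha_{24}+1)}(t_1+t_3,t_2+t_4).\label{Xi}
\end{align}
These lie in the space $\mathcal H_N$ of homogeneous polynomials of degree $N$. On the simplex,
$\mathcal H_N$ consists of all polynomials of degree at most $N$, and $|t|\mathcal H_{N-1}$ of
those of lower degree. Let $V_N$ be the orthogonal complement of $|t|\mathcal H_{N-1}$ in
$\mathcal H_N$.

Under the substitution $t=\bigl((1-z)(1-u),(1-z)u,z(1-v),zv\bigr)$ the measure becomes
\[
(1-u)^{\alpha_1}u^{\alpha_2}(1-v)^{\alpha_3}v^{\alpha_4}
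(1-z)^{\alpha_{12}+1}z^{\alpha_{34}+1}\,du\,dv\,dz .
\]
By \eqref{orth}, the functions \eqref{Psi} are therefore orthonormal with respect to all three
labels $m,n,N$. Those of level at most $N$ are $\binom{N+3}3=\dim\mathcal H_N$ in number, so those
of level $N$ form an orthonormal basis of $V_N$. The same is true after any permutation of the
indices $1,\dots,4$, and in particular for the $\Xi_{x,y}$.

Since $\partial_i-\partial_j$ annihilates $t_i+t_j$, the Jacobi equation \eqref{ode} gives
\[
\Omega_{12}\Psi_{m,n}=m(m+\alpha_{12}+1)\Psi_{m,n},\qquad
\Omega_{34}\Psi_{m,n}=n(n+\alpha_{34}+1)\Psi_{m,n},
\]
and likewise for the permuted bases. Hence every $Q^{(ij)}$ preserves $V_N$, and so does $Q$.
For $f\in V_N$ one has
\[
Qf=(N+|\alpha|/2+1)(N+|\alpha|/2+2)f-|t|\sum_iK_-^{(i)}f .
\]
The last term belongs both to $V_N$ and to $|t|\mathcal H_{N-1}$, and so vanishes. Thus
\eqref{Psi} and \eqref{Xi} are the joint eigenbases of $(Q^{(12)},Q^{(34)},Q)$ and of
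$(Q^{(13)},Q^{(24)},Q)$. The corresponding wavefunctions are those of \cite{GV}, signs included.

\subsection{The $9j$ symbols and their symmetries}

The $9j$ symbols are the triple integrals
\[
U_{m,n}(x,y)=
\begin{Bmatrix}\alpha_1&\alpha_2&m\\ \alpha_3&\alpha_4&n\\ x&y&N\end{Bmatrix}
=\langle\Xi_{x,y},\Psi_{m,n}\rangle .
\]
They form an orthogonal matrix $U$, with rows $(x,y)$ and columns $(m,n)$, and
\begin{equation}\label{expansion}
\Psi_{m,n}=\sum_{(x,y)\in T_N}U_{m,n}(x,y)\,\Xi_{x,y}
\end{equation}
is an identity in $\mathcal H_N$, valid for all values of $t$. Exchanging the indices $2$ and $3$
exchanges the two bases. The permutations $(13)(24)$ and $(12)(34)$ preserve them, up to
relabeling and the signs in \eqref{values}. With the order of the parameters shown as a
superscript, this gives
\begin{align}
U^{1234}_{m,n}(x,y)&=U^{1324}_{x,y}(m,n),\label{duality}\\
U^{1234}_{m,n}(x,y)&=(-1)^{N+m+n+x+y}\,U^{3412}_{n,m}(x,y)
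=(-1)^{N+m+n+x+y}\,U^{2143}_{m,n}(y,x).\label{swap}
\end{align}
For $N=0$ one has $U=1$, and we assume from now on that $N\geqslant1$.

\section{Restriction to a hyperplane and the vacuum coefficients}\label{S3}

In this section the identity \eqref{expansion} is restricted to the hyperplane $|t|=0$, that is,
to the sphere of radius zero of \cite{GV}. This gives the double integral, which is then
evaluated term by term.

\subsection{The double integral}

Parametrize the hyperplane by
\begin{equation}\label{coords}
t_1=w(1-u),\qquad t_2=-w(1-v),\qquad t_3=wu,\qquad t_4=-wv .
\end{equation}
By \eqref{values}, the third factor of \eqref{Xi} reduces to $c_{x,y}w^{N-x-y}$, with a constant
$c_{x,y}>0$. Writing $p_k(u)$ for $p_k(1-u,u)$, we have
\begin{equation}\label{Xi0}
\Xi_{x,y}\big|_{|t|=0}=(-1)^yc_{x,y}\,w^N\,
p_x^{(\alpha_1,\alpha_3)}(u)\,p_y^{(\alpha_2,\alpha_4)}(v).
\end{equation}
In particular, the $\Xi_{x,y}$ remain linearly independent on the hyperplane.

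The following notation will be used throughout. Put
\[
x_0=x,\qquad x_1=-x-\alpha_{13}-1,\qquad y_0=y,\qquad y_1=-y-\alpha_{24}-1,
\]
and $\ell_{ij}=N-x_i-y_j$ for $i,j\in\{0,1\}$, so that
\begin{equation}\label{ell}
\begin{aligned}
\ell_{00}&=N-x-y,&\qquad \ell_{10}&=N+x-y+\alpha_{13}+1,\\
\ell_{01}&=N-x+y+\alpha_{24}+1,&\qquad \ell_{11}&=N+x+y+|\alpha|+2 .
\end{aligned}
\end{equation}
Then \eqref{pdef} and \eqref{values} give
\begin{equation}\label{c}
c_{x,y}^2=\frac{\Gamma(2N+|\alpha|+3)\,\Gamma(2N+|\alpha|+4)}
{\prod_{i,j=0}^1\Gamma(\ell_{ij}+1)} .
\end{equation}

In the same way $\Psi_{m,n}$ restricts to $w^NF_{m,n}(u,v)$, where
\begin{equation}\label{F}
F_{m,n}(u,v)=\hat c_{m,n}\,(v-u)^{N-m-n}\,
p_m^{(\alpha_1,\alpha_2)}(1-u,v-1)\,p_n^{(\alpha_3,\alpha_4)}(u,-v)
\end{equation}
and $\hat c$ is $c$ with $\alpha_2$ and $\alpha_3$ exchanged. Now \eqref{expansion} is an
expansion of $F_{m,n}$ in products of orthonormal polynomials, whence
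\begin{equation}\label{double}
U_{m,n}(x,y)=\frac{(-1)^y}{c_{x,y}}\int_0^1\!\!\int_0^1F_{m,n}(u,v)\,
p_x^{(\alpha_1,\alpha_3)}(u)\,p_y^{(\alpha_2,\alpha_4)}(v)\,
(1-u)^{\alpha_1}u^{\alpha_3}(1-v)^{\alpha_2}v^{\alpha_4}\,du\,dv .
\end{equation}
This is the formula of Granovskii and Zhedanov. It takes the form given in \cite{GV} in the
variables $1-2u$ and $1-2v$.

\subsection{The vacuum coefficients}

Write $F_{m,n}=\sum_{i+j\leqslant N}f^{m,n}_{ij}u^iv^j$. With the moments \eqref{moment},
formula \eqref{double} becomes
\begin{equation}\label{sum}
U_{m,n}(x,y)=(-1)^xe_{x,y}\sum_{i,j}f^{m,n}_{ij}\binom ix\binom jy
\frac{\Gamma(i+\alpha_3+1)\,\Gamma(j+\alpha_4+1)}
{\Gamma(i+x+\alpha_{13}+2)\,\Gamma(j+y+\alpha_{24}+2)},
\end{equation}
where
$e_{x,y}=\eta_x^{(\alpha_1,\alpha_3)}\eta_y^{(\alpha_2,\alpha_4)}
\Gamma(x+\alpha_1+1)\Gamma(y+\alpha_2+1)/c_{x,y}>0$.

For the vacuum,
$F_{0,0}=\hat c_{0,0}\,\eta_0^{(\alpha_1,\alpha_2)}\eta_0^{(\alpha_3,\alpha_4)}(v-u)^N$ is
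homogeneous. The sum is then a single one, over $i=x+k$, $j=N-x-k$ with
$0\leqslant k\leqslant N-x-y$. The ratio of consecutive terms is
\[
-\frac{N-x-y-k}{k+1}\cdot\frac{x+k+\alpha_3+1}{2x+k+\alpha_{13}+2}\cdot
\frac{N-x+y-k+\alpha_{24}+1}{N-x-k+\alpha_4},
\]
and therefore
\begin{equation}\label{vacuum}
U_{0,0}(x,y)=W_{x,y}\;
\pFq32{-(N-x-y),\ -(N-x+y+\alpha_{24}+1),\ x+\alpha_3+1}
{-(N-x+\alpha_4),\ 2x+\alpha_{13}+2}{1}.
\end{equation}
Here $W_{x,y}>0$ is the contribution of $k=0$. Inserting \eqref{c} and \eqref{pdef}, one finds
\begin{align*}
W_{x,y}^2={}&\frac{N!}{x!\,y!\,(N-x-y)!}\;
\frac{(\alpha_1+1)_x(\alpha_3+1)_x}{(x+\alpha_{13}+1)_x}\;
\frac{(\alpha_2+1)_y(\alpha_4+1)_y}{(y+\alpha_{24}+1)_y}\\
&\times\frac{(N+|\alpha|+3)_{x+y}}{(\alpha_{12}+2)_N(\alpha_{34}+2)_N}\;
\frac{(2x+\alpha_{13}+2)_{N-x-y}}{(2y+\alpha_{24}+2)_{N-x-y}}\;
\bigl[(y+\alpha_4+1)_{N-x-y}\bigr]^2 ,
\end{align*}
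with $(a)_k=a(a+1)\cdots(a+k-1)$. This proves (a).

\section{The Euler operator, contiguity relations and rational functions}\label{S4}

In this section the matrix of the lowering operator is found in both bases, and the contiguity
relations are deduced. The rational functions are then read off from \eqref{sum}. A prime on any
quantity means that $(\alpha_1,\alpha_2,N)$ is replaced by $(\alpha_1+1,\alpha_2+1,N-1)$.

\subsection{The lowering operator in the two bases}

In the present variables, the lowering operator of \cite{GV} is $L=\partial_1-\partial_2$. It
annihilates the last two factors of \eqref{Psi}, and the third factor of $\Psi_{m,n}$ is also
that of $\Psi'_{m-1,n}$. So \eqref{lower} gives
\begin{equation}\label{LPsi}
L\Psi_{m,n}=\sqrt{m(m+\alpha_{12}+1)}\;\Psi'_{m-1,n}.
\end{equation}
Thus $L$ maps $V_N$ into $V'_{N-1}$, and $L\Xi_{x,y}$ is a linear combination of the $\Xi'$.

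As the $\Xi'$ are independent on $|t|=0$, the coefficients can be computed there. The vector
field $L$ is tangent to this hyperplane. It annihilates $t_3=wu$ and $t_4=-wv$, and it sends
$w=t_1+t_3$ to $1$. Hence, for any polynomial $g$,
\begin{equation}\label{Euler}
L\bigl(w^Ng(u,v)\bigr)=w^{N-1}\,(N-u\partial_u-v\partial_v)\,g(u,v).
\end{equation}
The action of $u\partial_u$ on a Jacobi polynomial is given by \eqref{key}, which reads
\begin{equation}\label{keyx}
p_x^{(\alpha_1,\alpha_3)}=\sum_{i=0}^1a_i(x)\,p_{x-i}^{(\alpha_1+1,\alpha_3)},\qquad
u\partial_u\,p_x^{(\alpha_1,\alpha_3)}
=\sum_{i=0}^1x_i\,a_i(x)\,p_{x-i}^{(\alpha_1+1,\alpha_3)},
\end{equation}
where
\[
a_0(x)=\sqrt{\frac{(x+\alpha_1+1)(x+\alpha_{13}+1)}{(2x+\alpha_{13}+1)(2x+\alpha_{13}+2)}},
\qquad
a_1(x)=\sqrt{\frac{x(x+\alpha_3)}{(2x+\alpha_{13})(2x+\alpha_{13}+1)}} .
\]
Let $b_0(y)$, $b_1(y)$ be the same expressions with $(y,\alpha_2,\alpha_4)$ in place of
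$(x,\alpha_1,\alpha_3)$. By \eqref{keyx} and its counterpart in $v$,
\begin{equation}\label{main}
(N-u\partial_u-v\partial_v)\,p_x^{(\alpha_1,\alpha_3)}(u)\,p_y^{(\alpha_2,\alpha_4)}(v)
=\sum_{i,j=0}^1\ell_{ij}\,a_i(x)\,b_j(y)\,
p_{x-i}^{(\alpha_1+1,\alpha_3)}(u)\,p_{y-j}^{(\alpha_2+1,\alpha_4)}(v).
\end{equation}
A term with $(x-i,y-j)\notin T_{N-1}$ vanishes, because it contains $a_1(0)$, $b_1(0)$ or
$\ell_{00}=0$.

It remains to restore the constants in \eqref{Xi0}. The numerator of \eqref{c} is the same for
$c$ and $c'$. At the point $(x-i,y-j)$, the primed versions of the four numbers \eqref{ell} are
\[
\ell_{00}-1+i+j,\qquad \ell_{10}-i+j,\qquad \ell_{01}+i-j,\qquad \ell_{11}+1-i-j .
\]
So $\ell_{ij}$ drops by one, $\ell_{1-i,1-j}$ rises by one, and the other two do not move. All
the gamma functions involved have positive arguments; in particular $\ell_{ij}>0$. It follows
that $(c_{x,y}/c'_{x-i,y-j})^2=(\ell_{1-i,1-j}+1)/\ell_{ij}$, and we arrive at
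\begin{equation}\label{LXi}
L\,\Xi_{x,y}=\sum_{i,j=0}^1M_{ij}(x,y)\,\Xi'_{x-i,y-j},\qquad
M_{ij}(x,y)=(-1)^ja_i(x)\,b_j(y)\sqrt{\ell_{ij}\,(\ell_{1-i,1-j}+1)} .
\end{equation}
We set $M_{ij}(x,y)=0$ unless $(x,y)\in T_N$ and $(x-i,y-j)\in T_{N-1}$.

\subsection{The contiguity relations}

Let $S$ and $M$ be the matrices of $L\colon V_N\to V'_{N-1}$ given by \eqref{LPsi} and
\eqref{LXi}. Applying $L$ to \eqref{expansion} gives $U'S=MU$. Since $U$ and $U'$ are orthogonal,
this can also be written $SU^{\mathsf T}=U'^{\mathsf T}M$. Hence
\begin{equation}\label{matrix}
U'S=MU,\qquad US^{\mathsf T}=M^{\mathsf T}U' .
\end{equation}
The transposed matrices are those of the adjoint of $L$, which is the raising operator. The
entries of \eqref{matrix} are the first two contiguity relations:
\begin{align}
\sqrt{m(m+\alpha_{12}+1)}\;U'_{m-1,n}(x,y)
&=\sum_{i,j=0}^1M_{ij}(x+i,y+j)\,U_{m,n}(x+i,y+j),\label{cont1}\\
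\sqrt{(m+1)(m+\alpha_{12}+2)}\;U_{m+1,n}(x,y)
&=\sum_{i,j=0}^1M_{ij}(x,y)\,U'_{m,n}(x-i,y-j).\label{cont2}
\end{align}
Let $U''$ have the parameters $(\alpha_1,\alpha_2,\alpha_3+1,\alpha_4+1)$ and the level $N-1$,
and let $\widetilde M_{ij}$ be $(-1)^{i+j}M_{ij}$ with $\alpha_1\leftrightarrow\alpha_3$ and
$\alpha_2\leftrightarrow\alpha_4$. The first symmetry in \eqref{swap} yields the other two:
\begin{align}
\sqrt{n(n+\alpha_{34}+1)}\;U''_{m,n-1}(x,y)
&=\sum_{i,j=0}^1\widetilde M_{ij}(x+i,y+j)\,U_{m,n}(x+i,y+j),\label{cont3}\\
\sqrt{(n+1)(n+\alpha_{34}+2)}\;U_{m,n+1}(x,y)
&=\sum_{i,j=0}^1\widetilde M_{ij}(x,y)\,U''_{m,n}(x-i,y-j).\label{cont4}
\end{align}
These are the four relations of \cite[Section~4.2]{GV}, where \eqref{cont1} and \eqref{cont3} are
written with the parameters of their left-hand sides taken as the unshifted ones. This proves (b).

\subsection{The rational functions}

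Put $\lambda_r=r(r+\alpha_{13}+1)$ and $\mu_r=r(r+\alpha_{24}+1)$. Since
$\lambda_r-\lambda_x=(r-x)(r+x+\alpha_{13}+1)$, one has for $0\leqslant i,x\leqslant N$
\[
\frac{\binom ix}{\Gamma(i+x+\alpha_{13}+2)}
=\frac{\binom Nx}{N!\,\Gamma(N+x+\alpha_{13}+2)}\;i!\prod_{r=i+1}^N(\lambda_r-\lambda_x),
\]
both sides being zero when $x>i$. Insert this and the analogous identity in $y$ into \eqref{sum}.
The result is
\begin{equation}\label{poly}
U_{m,n}(x,y)=\omega_{x,y}\,\mathcal P_{m,n}(\lambda_x,\mu_y),
\end{equation}
where $\omega_{x,y}$ is nonzero on $T_N$ and independent of $m,n$, and
\[
\mathcal P_{m,n}(X,Y)=\sum_{i,j}f^{m,n}_{ij}\;i!\,j!\,\Gamma(i+\alpha_3+1)\,\Gamma(j+\alpha_4+1)
\prod_{r=i+1}^N(\lambda_r-X)\prod_{r=j+1}^N(\mu_r-Y).
\]
A polynomial form of this kind is due to Van der Jeugt \cite{VdJ}. Dividing \eqref{poly} by its
case $m=n=0$, we obtain, wherever $U_{0,0}(x,y)\neq0$,
\begin{equation}\label{rational}
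U_{m,n}(x,y)=U_{0,0}(x,y)\,R_{m,n}(x,y),\qquad
R_{m,n}(x,y)=\frac{\mathcal P_{m,n}(\lambda_x,\mu_y)}{\mathcal P_{0,0}(\lambda_x,\mu_y)} .
\end{equation}

For generic parameters $U_{0,0}$ has no zero on $T_N$, since the series in \eqref{vacuum} is
rational in the parameters and tends to $1$ as $\alpha_1\to\infty$. The $R_{m,n}$ are then
orthonormal on $T_N$ for the weight $U_{0,0}^2$, because $U$ is orthogonal. Zeros can occur,
however: for $N=1$, one has $U_{0,0}(0,0)=0$ when
$(\alpha_1+1)(\alpha_4+1)=(\alpha_2+1)(\alpha_3+1)$. At such a point no factorization with finite
values $R_{m,n}$ is possible, as the rows of $U$ are unit vectors.

Apart from $R_{0,0}=1$, none of the rational functions \eqref{rational} is a polynomial in $x,y$.
Indeed, $\mathcal P_{m,n}$ has degree at most $N$ in each of $X$ and $Y$. The degree of
$\mathcal P_{0,0}$ is exactly $N$ in each, owing to the monomials $v^N$ and $u^N$ of $F_{0,0}$. A
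polynomial quotient would thus be constant, and by \eqref{poly} two distinct columns of $U$ would
be proportional. This statement concerns the quotient \eqref{rational} itself, since any function
on the finite set $T_N$ can be interpolated by some polynomial. A statement that involves only
the values on $T_N$ is proved at the end of the next section.

\section{Difference equations and recurrence relations}\label{S5}

In this section the two identities \eqref{matrix} are combined. They give
\[
M^{\mathsf T}M\,U=M^{\mathsf T}U'S=U\,S^{\mathsf T}S,
\]
and $S^{\mathsf T}S$ is diagonal with entries $m(m+\alpha_{12}+1)$. Thus
$\mathcal K=M^{\mathsf T}M$ is the matrix of $\Omega_{12}$ in the basis $\Xi_{x,y}$, and
\begin{equation}\label{diff1}
m(m+\alpha_{12}+1)\,U_{m,n}=\mathcal K\,U_{m,n}.
\end{equation}
By \eqref{LXi}, $\mathcal K$ acts on functions on $T_N$ as the nine-term operator
\begin{align*}
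(\mathcal Kh)(x,y)={}&A_{x,y}h(x,y)+B_{x+1,y}h(x+1,y-1)+B_{x,y+1}h(x-1,y+1)\\
&+C_{x,y}h(x-1,y)+C_{x+1,y}h(x+1,y)+D_{x,y}h(x,y-1)+D_{x,y+1}h(x,y+1)\\
&+E_{x,y}h(x-1,y-1)+E_{x+1,y+1}h(x+1,y+1),
\end{align*}
where terms outside $T_N$ are omitted. Each coefficient is the scalar product of two columns of
$M$. With $\rho_x=a_0(x-1)a_1(x)$, $\sigma_y=b_0(y-1)b_1(y)$ and the $\ell_{ij}$ taken at
$(x,y)$, they are
\begin{align*}
A_{x,y}&=\sum_{i,j}M_{ij}(x,y)^2
=\sum_{i,j}a_i(x)^2\,b_j(y)^2\,\ell_{ij}(\ell_{1-i,1-j}+1),\\
B_{x,y}&=M_{01}(x-1,y)M_{10}(x,y-1)
=-\rho_x\sigma_y\sqrt{\ell_{10}(\ell_{10}+1)\,\ell_{01}(\ell_{01}+1)},\\
C_{x,y}&=\sum_jM_{0j}(x-1,y)M_{1j}(x,y)
=\rho_x\bigl[b_0(y)^2+b_1(y)^2\bigr]\sqrt{(\ell_{00}+1)(\ell_{01}+1)\,\ell_{10}\ell_{11}},\\
D_{x,y}&=\sum_iM_{i0}(x,y-1)M_{i1}(x,y)
=-\sigma_y\bigl[a_0(x)^2+a_1(x)^2\bigr]\sqrt{(\ell_{00}+1)(\ell_{10}+1)\,\ell_{01}\ell_{11}},\\
E_{x,y}&=M_{00}(x-1,y-1)M_{11}(x,y)
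=-\rho_x\sigma_y\sqrt{(\ell_{00}+1)(\ell_{00}+2)\,\ell_{11}(\ell_{11}-1)} .
\end{align*}
These agree with the coefficients of \cite[Section~5]{GV}. The symmetry \eqref{swap} gives the
second difference equation,
\begin{equation}\label{diff2}
n(n+\alpha_{34}+1)\,U_{m,n}=\widetilde{\mathcal K}\,U_{m,n},
\end{equation}
where $\widetilde{\mathcal K}$ is $\mathcal K$ with $\alpha_1\leftrightarrow\alpha_3$,
$\alpha_2\leftrightarrow\alpha_4$ and the signs of $C$ and $D$ reversed. Let $\mathcal K^*$ and
$\widetilde{\mathcal K}^*$ be these two operators with $\alpha_2\leftrightarrow\alpha_3$, acting
on $(m,n)$ instead of $(x,y)$. The duality \eqref{duality} turns \eqref{diff1} and \eqref{diff2}
into the recurrence relations
\begin{equation}\label{rec}
\lambda_x\,U_{m,n}(x,y)=\mathcal K^*\,U_{m,n}(x,y),\qquad
\mu_y\,U_{m,n}(x,y)=\widetilde{\mathcal K}^*\,U_{m,n}(x,y).
\end{equation}
This proves (c).

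The operators in \eqref{rec} change $m+n$ by at most two, so the recurrences have five terms when
the symbols are grouped according to $m+n$. For $N\geqslant2$ this prevents the $R_{m,n}$ from
agreeing on $T_N$ with polynomials of degree $m+n$ in $\lambda_x,\mu_y$. Suppose indeed that
$U_{1,0}$ and $U_{0,1}$ were both equal to $U_{0,0}$ times a polynomial of degree at most one in
these variables. The independent vectors $U_{0,0}$, $U_{1,0}$, $U_{0,1}$ would then span the same
space as $U_{0,0}$, $\lambda_xU_{0,0}$, $\mu_yU_{0,0}$, and $\lambda_xU_{0,0}$ would be orthogonal
to $U_{1,1}$. But by \eqref{rec} at $m=n=0$, their scalar product is $E_{1,1}$ with
$\alpha_2\leftrightarrow\alpha_3$, which is not zero. This completes the proof of (d).

\section{Conclusion}

The properties (a)--(d) have all been obtained from the restriction of the coupled bases to the
hyperplane $t_1+t_2+t_3+t_4=0$. Integration there gives the explicit formulas, and
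differentiation gives the contiguity relations together with their consequences. The method also
accounts for the shape of the coefficients: the four linear factors $N-x_i-y_j$ that recur in
them are the values taken by the Euler operator in \eqref{main}.

The restriction is available for any number of representations. It would be interesting to see
whether it shortens the derivation of the contiguity relations for the higher $3nj$ symbols of
\cite{LV} in the same way.

\appendix
\section{Formulas for Jacobi polynomials}\label{App}

Let $\alpha,\beta>-1$ and $\gamma=\alpha+\beta+1$. In terms of the Jacobi polynomials
$P_k^{(\beta,\alpha)}$, define
\begin{equation}\label{pdef}
p_k^{(\alpha,\beta)}(s,t)=\eta_k^{(\alpha,\beta)}(s+t)^k
P_k^{(\beta,\alpha)}\Bigl(\frac{s-t}{s+t}\Bigr),\qquad
\eta_k^{(\alpha,\beta)}
=\sqrt{\frac{k!\,(2k+\gamma)\,\Gamma(k+\gamma)}{\Gamma(k+\alpha+1)\,\Gamma(k+\beta+1)}} ,
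\end{equation}
and $p_{-1}=0$. Removable singularities at degree zero are filled in by continuity in the
parameters, here and in the main text. On the line $s+t=1$,
\[
p_k(u)=p_k^{(\alpha,\beta)}(1-u,u)
=\eta_k^{(\alpha,\beta)}\frac{(\beta+1)_k}{k!}\,{}_2F_1(-k,k+\gamma;\beta+1;u).
\]
In this normalization the orthogonality relation, the differential equation, the reflection
formula, the leading coefficient and the derivative \cite[Section~9.8]{KLS} read
\begin{gather}
\int_0^1p_k(u)\,p_l(u)\,(1-u)^\alpha u^\beta\,du=\delta_{kl},\label{orth}\\
\bigl\{u(1-u)\partial_u^2+[\beta+1-(\gamma+1)u]\partial_u\bigr\}p_k=-k(k+\gamma)\,p_k,
\label{ode}\\
p_k^{(\alpha,\beta)}(s,t)=(-1)^kp_k^{(\beta,\alpha)}(t,s),\qquad
p_k^{(\alpha,\beta)}(s,-s)=\eta_k^{(\alpha,\beta)}\frac{(k+\gamma)_k}{k!}\,s^k,\label{values}\\
(\partial_s-\partial_t)\,p_k^{(\alpha,\beta)}(s,t)
=\sqrt{k(k+\gamma)}\;p_{k-1}^{(\alpha+1,\beta+1)}(s,t).\label{lower}
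\end{gather}
The Rodrigues formula states that $(1-u)^\alpha u^\beta p_k(u)$ is the $k$th derivative of
$\eta_k^{(\alpha,\beta)}(1-u)^{\alpha+k}u^{\beta+k}/k!$. After $k$ integrations by parts, the beta
integral gives
\begin{equation}\label{moment}
\int_0^1u^i\,p_k(u)\,(1-u)^\alpha u^\beta\,du
=(-1)^k\eta_k^{(\alpha,\beta)}\binom ik
\frac{\Gamma(k+\alpha+1)\,\Gamma(i+\beta+1)}{\Gamma(i+k+\gamma+1)} .
\end{equation}

Finally, let $\theta=u\partial_u$ and $q_k=p_k^{(\alpha+1,\beta)}$, and take $k\geqslant1$.
Comparison of the coefficients of $u^r$ gives two of Gauss's contiguous relations,
\begin{align*}
(\theta+k+\gamma)\,{}_2F_1(-k,k+\gamma;\beta+1;u)
&=(k+\gamma)\,{}_2F_1(-k,k+\gamma+1;\beta+1;u),\\
(k-\theta)\,{}_2F_1(-k,k+\gamma;\beta+1;u)&=k\;{}_2F_1(1-k,k+\gamma;\beta+1;u).
\end{align*}
With the normalization \eqref{pdef} they become $(\theta+k+\gamma)p_k=(2k+\gamma)a_0q_k$ and
$(k-\theta)p_k=(2k+\gamma)a_1q_{k-1}$, where
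\[
a_0=\sqrt{\frac{(k+\alpha+1)(k+\gamma)}{(2k+\gamma)(2k+\gamma+1)}},\qquad
a_1=\sqrt{\frac{k(k+\beta)}{(2k+\gamma-1)(2k+\gamma)}} .
\]
Solving for $p_k$ and $\theta p_k$, one obtains
\begin{equation}\label{key}
p_k=a_0\,q_k+a_1\,q_{k-1},\qquad
\theta p_k=k\,a_0\,q_k-(k+\gamma)\,a_1\,q_{k-1}.
\end{equation}
For $k=0$ these hold by \eqref{pdef}, with $a_0^2=(\alpha+1)/(\gamma+1)$ and $a_1=0$.

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{CFR}
Cramp\'e N., Frappat L., Ragoucy E., Representations of the rank two Racah algebra and orthogonal
multivariate polynomials, arXiv:2206.01031.

\bibitem{GV}
Genest V.X., Vinet L., The generic superintegrable system on the 3-sphere and the $9j$ symbols of
$\su(1,1)$, \textit{SIGMA} \textbf{10} (2014), 108, 28~pages, arXiv:1404.0876.

\bibitem{GZ}
Granovskii Ya.I., Zhedanov A.S., New construction of $3nj$-symbols,
\textit{J.~Phys.~A: Math. Gen.} \textbf{26} (1993), 4339--4344.

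\bibitem{HR}
Hoare M.R., Rahman M., A probabilistic origin for a new class of bivariate polynomials,
\textit{SIGMA} \textbf{4} (2008), 089, 18~pages, arXiv:0812.3879.

\bibitem{IX}
Iliev P., Xu Y., Connection coefficients for classical orthogonal polynomials of several
variables, arXiv:1506.04682.

\bibitem{KMT}
Kalnins E.G., Miller Jr. W., Tratnik M.V., Families of orthogonal and biorthogonal polynomials on
the $N$-sphere, \textit{SIAM J. Math. Anal.} \textbf{22} (1991), 272--294.

\bibitem{KLS}
Koekoek R., Lesky P.A., Swarttouw R.F., Hypergeometric orthogonal polynomials and their
$q$-analogues, Springer-Verlag, Berlin, 2010.

\bibitem{LP}
Labriet Q., Poulain d'Andecy L., Realisations of Racah algebras using Jacobi operators and
convolution identities, arXiv:2304.00820.

\bibitem{LV}
Lievens S., Van der Jeugt J., $3nj$-coefficients of $\su(1,1)$ as connection coefficients between
orthogonal polynomials in $n$ variables, \textit{J.~Math. Phys.} \textbf{43} (2002), 3824--3849.

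\bibitem{R1}
Rosengren H., On the triple sum formula for Wigner $9j$-symbols, \textit{J.~Math. Phys.}
\textbf{39} (1998), 6730--6744.

\bibitem{R2}
Rosengren H., Multivariable orthogonal polynomials and coupling coefficients for discrete series
representations, \textit{SIAM J. Math. Anal.} \textbf{30} (1999), 232--272.

\bibitem{VdJ}
Van der Jeugt J., Hypergeometric series related to the $9$-$j$ coefficient of $\su(1,1)$,
\textit{J.~Comput. Appl. Math.} \textbf{118} (2000), 337--351.

\bibitem{VMK}
Varshalovich D.A., Moskalev A.N., Khersonskii V.K., Quantum theory of angular momentum, World
Scientific, Singapore, 1988; electronic version by N.R.~Walet, arXiv:2609.06115.

\end{thebibliography}
\end{document}
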